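\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Laff}{\mathcal{L}_{\mathrm{aff}}}

\begin{document}
\title{Short Proofs of Bounds on Distal Cell Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Anderson's bounds on distal cell decompositions in weakly $o$-minimal structures, ordered vector spaces, Presburger arithmetic, the field $\Q_p$ and its linear reduct. The accompanying bounds on dual VC density are proved along the way. The arguments use only standard descriptions of the definable sets and elementary counting. They also extend the exponent $2|x|-2$ from $o$-minimal groups to all weakly $o$-minimal theories.
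\end{abstract}
\maketitle

\section{Introduction}

Many incidence bounds are proved by cutting space into a small number of simple pieces. For semialgebraic sets, such pieces are supplied by the vertical decomposition of Chazelle, Edelsbrunner, Guibas and Sharir \cite{cegs}. Chernikov, Galvin and Starchenko \cite{cgs} isolated the properties that make these pieces useful in the notion of a distal cell decomposition. They showed that the exponent of such a decomposition controls both the size of cuttings and the bounds in Zarankiewicz's problem.

This exponent is at least the dual VC density, which measures the number of types. Anderson \cite{anderson} bounded it from above in six classes of structures. His proof draws on three earlier counting results: the planar decomposition of \cite{cgs}, the VC density theorems of Aschenbrenner, Dolich, Haskell, Macpherson and Starchenko \cite{adhms}, and Bobkov's analysis of the linear reduct of $\Q_p$ \cite{bobkov}. It also contains two separate $p$-adic constructions.

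Here we prove all of these bounds without quoting any counting result, and with one $p$-adic construction. Apart from the basic properties of $o$-minimality, we assume only quantifier elimination for the three linear structures and Denef's cell decomposition.

\subsection{Main Results}
The first statement passes from low dimensions to higher ones.

\begin{thm*}[Theorem \ref{induction}]
Suppose that in $\cM$ every finite set of formulas in one object variable has a distal cell decomposition with $k$ parameters, and every finite set of formulas in $d_0$ object variables has one of exponent $r$. Then every finite set of formulas in $d\ge d_0$ object variables has one of exponent $k(d-d_0)+r$.
\end{thm*}

The second is the main theorem of \cite{anderson}, except that the last entry of the second row is $2|x|-1$ there. As in the proofs of \cite{anderson} and \cite{adhms}, weak $o$-minimality is understood as a property of the theory.

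\begin{thm}\label{main}
In each structure below, every finite set of formulas $\Phi(x;y)$ has dual VC density at most the value in the second column, and has a distal cell decomposition with the exponent in the third. In particular, the third column bounds the distal density.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
$\cM$ & Dual VC density & Exponent\\ \hline
$o$-minimal expansions of groups & $|x|$ & $\max(1,2|x|-2)$\\
weakly $o$-minimal structures & $|x|$ & $\max(1,2|x|-2)$\\
ordered vector spaces over ordered division rings & $|x|$ & $|x|$\\
Presburger arithmetic & $|x|$ & $|x|$\\
the valued field $\Q_p$ & $2|x|-1$ & $3|x|-2$\\
the linear reduct of $\Q_p$ & $|x|$ & $|x|$\\ \hline
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
Theorem \ref{wom} gives the second row. It also gives the first, because an $o$-minimal structure has an $o$-minimal theory \cite{vdd}. The third and fourth rows are Theorems \ref{vec} and \ref{pres}. The fifth is Theorem \ref{field}, and the sixth is Theorem \ref{aff}.
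\end{proof}

There are three main simplifications. In the plane, we break ties between fibres by a definable order on their parameters. Counting cells then amounts to counting adjacent transpositions, with no use of continuity, definable choice or $o$-minimal cell decomposition. On the $p$-adic line, all our cells have a single form and serve for both $p$-adic structures. Finally, the three linear rows follow from one lemma that defines cells from chains and one that counts atoms of nested families. For the linear reduct this replaces Bobkov's count, and it also repairs a step in the earlier construction (Remark \ref{gap}).

Several ingredients are taken from earlier work. The proof of Theorem \ref{induction} is Anderson's construction with less bookkeeping; its antecedents are \cite{cegs} and \cite[Proposition 1.9]{acgz}. Lemma \ref{chains} is a relative version of the conjunction lemma of \cite[\S4.1]{anderson}, and Lemma \ref{line} follows \cite[\S4]{anderson}. Counting types one variable at a time is the method of \cite{adhms}. Sweeping a line and recording transpositions is classical \cite{bo,gp}, as is symbolic tie-breaking \cite{em}. Nearest centres and the tree of balls are standard $p$-adic tools \cite{denef,adhms,bobkov}.

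The applications to Zarankiewicz's problem in \cite[\S8]{anderson} are deduced from these bounds and \cite{cgs}, and we do not repeat them.

\section{Preliminaries}

Formulas have no parameters. Throughout, $\Phi(x;y)$ is a finite set of formulas, $B\subseteq M^{|y|}$ is finite and nonempty, and $n=|B|$. Implied constants do not depend on $B$. We write $\Phi(B)$ for the family of \emph{instances} $\phi(M^{|x|};b)$ with $\phi\in\Phi$ and $b\in B$.

A set $X$ \emph{crosses} $\Delta$ if $\Delta$ meets both $X$ and its complement. The \emph{atoms} of a finite family of sets are the classes of points that belong to the same members of the family. The atoms of $\Phi(B)$ correspond to the $\Phi$-types over $B$. The \emph{dual VC density} of $\Phi$ is the infimum of the $r$ for which there are $O(n^r)$ of them.

\begin{defn}
A \emph{distal cell decomposition} $\cT$ for $\Phi$ \emph{with $k$ parameters} is given by finitely many formulas $\psi(x;y_1,\dots,y_k)$, each paired with a formula $\theta_\psi(y;y_1,\dots,y_k)$. For every $B$, the \emph{cells}
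\[
\cT(B)=\{\psi(M^{|x|};\bar b): \bar b\in B^k,\ \cM\models\neg\theta_\psi(b;\bar b)\text{ for all }b\in B\}
\]
must cover $M^{|x|}$, and none may be crossed by a member of $\Phi(B)$. We say that $\cT$ has \emph{exponent} $r$ if $|\cT(B)|=O(n^r)$. The \emph{distal density} of $\Phi$ is the infimum of these exponents.
\end{defn}

This is the definition used in \cite{anderson}, with the test $\theta_\psi$ attached to the defining formula and its parameters; see also \cite[Definition 2.1]{tart}. There are always at least as many cells as types. When bounding either number, we may replace $\Phi$ by any finite set of which its members are Boolean combinations.

Call a condition on $\bar b$ \emph{local} if it says that a fixed formula $\chi(b,\bar b)$ holds for every $b\in B$. First-order conditions on $\bar b$ alone are local. So is the condition that $\psi(M^{|x|};\bar b)$ is not crossed by $\Phi(B)$, and so is a conjunction of local conditions. We therefore specify a decomposition in two steps. We list \emph{candidates}, defined by finitely many formulas from elements of $B$, and then select the cells by local conditions.

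\begin{lem}\label{chains}
Let $\cT$ be a distal cell decomposition with $k$ parameters, for any set of formulas in $(x;y)$. Suppose that for every $B$ and $\Delta\in\cT(B)$, the traces $\Delta\cap X$ with $X\in\Phi(B)$ can be divided into $m$ chains under inclusion. Then the nonempty sets $\Delta\cap A$, where $\Delta\in\cT(B)$ and $A$ is an atom of $\Phi(B)$, form a distal cell decomposition for $\Phi$ with $k+2m$ parameters.
\end{lem}

\begin{proof}
An atom of a chain is cut out by the least member containing it and the greatest member omitting it, where these exist. So $\Delta\cap A$ is the intersection of $\Delta$ with at most $2m$ instances or complements of instances. Take all such intersections as candidates, and select those that are nonempty and not crossed by $\Phi(B)$. These are exactly the required sets.
\end{proof}

We may always take $\cT(B)=\{M^{|x|}\}$, with $k=0$.

\section{Dimension Induction}

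We write $x=(z,x')$ with $|z|=1$. For $X\subseteq M\times M^{|x'|}$, the fibre over $a'$ is $X(a')\subseteq M$.

\begin{thm}\label{induction}
Suppose that every $\Phi(x;y)$ with $|x|=1$ has a distal cell decomposition with $k$ parameters, and every $\Phi(x;y)$ with $|x|=d_0$ has one of exponent $r$. Then every $\Phi(x;y)$ with $|x|=d\ge d_0$ has one of exponent $k(d-d_0)+r$.
\end{thm}

\begin{proof}
We use induction on $d$, and assume $d>d_0$. Regard $(x',y)$ as the parameter variable of $\Phi$, and apply the first hypothesis to parameter sets $\{a'\}\times B$. This gives finitely many formulas $\psi(z,x';\bar y)$, with $\bar y=(y_1,\dots,y_k)$, having the following property. For every $B$ and $(a_1,a')$, some $\psi(M,a';\bar b)$ with $\bar b\in B^k$ contains $a_1$ and is crossed by no $\phi(M,a';b)$ with $\phi\in\Phi$, $b\in B$.

Let $\Phi_\psi(x';y,\bar y)$ consist of the formulas $\forall z\,(\psi\to\phi)$ and $\forall z\,(\psi\to\neg\phi)$ for $\phi\in\Phi$. By induction it has a decomposition $\cT_\psi$ of exponent $k(d-1-d_0)+r$. Consider the sets
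\[
\{(z,x'): x'\in\Delta',\ \psi(z,x';\bar b)\},\qquad \bar b\in B^k,\quad \Delta'\in\cT_\psi(B\times\{\bar b\}),
\]
and keep those not crossed by $\Phi(B)$. The selection is local, and there are $O(n^{k(d-d_0)+r})$ such sets.

Given $(a_1,a')$, choose $\psi$ and $\bar b$ as above, and choose $\Delta'\ni a'$. For each $\phi$ and $b$, one of the two corresponding formulas of $\Phi_\psi$ holds at $a'$, and hence throughout $\Delta'$. So the resulting set is kept, and it contains $(a_1,a')$.
\end{proof}

Types can be counted more efficiently when the fibres are nested.

\begin{lem}\label{nested}
Let $(X_u)_{u\in U}$ be a finite family of subsets of $M\times M^{d-1}$. Suppose that over each point, any two fibres are nested or disjoint. Put $Y_{u,w}=\{a':X_u(a')\subseteq X_w(a')\}$, and let $N_u$ be the number of atoms of $(Y_{u,w})_{w\in U}$. Then $(X_u)_{u\in U}$ has at most $1+\sum_u N_u$ atoms.
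\end{lem}

\begin{proof}
If $(a_1,a')$ belongs to some member of the family, choose $u$ with $X_u(a')$ minimal among the fibres containing $a_1$. Then $(a_1,a')\in X_w$ if and only if $a'\in Y_{u,w}$.
\end{proof}

\section{Weakly $o$-Minimal Structures}

Let $\mathrm{Th}(\cM)$ be weakly $o$-minimal. By compactness, the members of a definable family of subsets of $M$ have a bounded number of convex components.

\begin{thm}\label{wom}
Every $\Phi(x;y)$ has $O(n^{|x|})$ types over $B$, and has a distal cell decomposition of exponent $\max(1,2|x|-2)$.
\end{thm}

We treat the line and the plane first.

\begin{lem}\label{line}
Let $|z|=1$. The members of $\Phi(z;y)$ are Boolean combinations of finitely many formulas whose instances are initial segments of $M$. The maximal convex sets not crossed by $\Phi(B)$ form a distal cell decomposition with $2$ parameters and exponent $1$.
\end{lem}

\begin{proof}
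For an instance $X$, let $h(z)$ be the greatest length of a sequence $z_1<\dots<z_h\le z$ in which exactly the odd-numbered terms belong to $X$. The function $h$ is nondecreasing, uniformly bounded, and odd exactly on $X$. Its level sets are the maximal convex sets not crossed by $X$. So the finitely many formulas expressing $h(z)\le i$ prove the first claim. Their instances over $B$ form a single chain of $O(n)$ sets, whose atoms are the maximal convex sets not crossed by $\Phi(B)$. Apply Lemma \ref{chains}.
\end{proof}

\begin{lem}\label{plane}
Every $\Phi(x;y)$ with $|x|=2$ has a distal cell decomposition of exponent $2$.
\end{lem}

\begin{proof}
Index the instances as $X_u$, for $u\in U=\Phi\times B$. By Lemma \ref{line}, we may assume that every fibre $X_u(a)$, $a\in M$, is an initial segment. We may also assume that $\Phi$ contains a true and a false formula. Enumerate $\Phi$, and let $\prec$ be the lexicographic order on $\Phi\times M^{|y|}$. For $a\in M$, define a linear order on $U$ by
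\[
u<_a w\iff X_u(a)\subsetneq X_w(a),\ \text{ or }\ X_u(a)=X_w(a)\text{ and }u\prec w.
\]
The sets $\{a:u<_aw\}$ come from finitely many definable families.

A \emph{gap} of a linear order on $U$ is a triple $(u,w,S)$ in which $w$ is the immediate successor of $u$ and $S$ is the set of predecessors of $u$. A \emph{run} of this triple is a maximal nonempty convex set $J\subseteq M$ such that the triple is a gap of $<_a$ for every $a\in J$. To each run we associate the cell
\[
\Delta=\{(z,a):a\in J,\ z\in X_w(a)\setminus X_u(a)\}.
\]
This cell is disjoint from $X_s$ when $s\in S\cup\{u\}$, and is contained in $X_s$ otherwise. The cells cover the plane: for any $(z,a)$, the indices $s$ with $z\in X_s(a)$ form a nonempty proper final segment of $(U,<_a)$, and we take the gap just below it.

To see that the cells are definable, fix $u$ and $w$. Consider the maximal convex sets $J$ crossed by none of the sets $\{a:s<_au\}$ and $\{a:s<_aw\}$, for $s\in U$. Lemma \ref{line} describes them by local conditions, with the parameters of $u$ and $w$ as additional parameters. The runs of triples $(u,w,S)$ are exactly those $J$ that satisfy one more local condition: for all $s\in U$ and $a\in J$, we have $s<_aw$ if and only if $s\le_au$.

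It remains to count runs. Partition $M$ into the maximal convex sets $P_0<\dots<P_\ell$ on which $<_a$ is constant. Let $k_i$ be the number of pairs ordered differently on $P_{i-1}$ and $P_i$. Each pair changes order a bounded number of times, so $\sum_i k_i=O(n^2)$. The order on $P_i$ is obtained from that on $P_{i-1}$ by $k_i$ adjacent transpositions, and an adjacent transposition changes at most three gaps. Thus at most $3k_i$ runs begin at $P_i$, while $|U|-1$ begin at $P_0$. There are $O(n^2)$ runs in all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wom}]
The decomposition comes from Lemma \ref{line} if $|x|=1$. Otherwise it comes from Lemmas \ref{line} and \ref{plane} and Theorem \ref{induction}, with $k=d_0=r=2$.

We count types by induction on $|x|$, the case $|x|=0$ being trivial. By Lemma \ref{line}, we may assume that all fibres are initial segments. Apply Lemma \ref{nested} with $U=\Phi\times B$. For $u=(\phi,b_0)$, the sets $Y_{u,w}$ are instances over $B\times\{b_0\}$ of a fixed finite set of formulas in $x'$. Hence $N_u=O(n^{|x|-1})$, and there are $O(n^{|x|})$ types.
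\end{proof}

\subsection{Ordered Vector Spaces}

\begin{thm}\label{vec}
In an ordered vector space over an ordered division ring, every $\Phi(x;y)$ has a distal cell decomposition of exponent $|x|$.
\end{thm}

\begin{proof}
These structures eliminate quantifiers, by Fourier--Motzkin elimination, and so are $o$-minimal. We may assume that $\Phi$ consists of formulas $f(x)<g(y)$ and $f(x)\le g(y)$ with $f,g$ linear. The instances of each formula form a chain. By Lemma \ref{chains}, the atoms of $\Phi(B)$ form a distal cell decomposition. By Theorem \ref{wom}, there are $O(n^{|x|})$ of them.
\end{proof}

\section{Presburger Arithmetic}

\begin{thm}\label{pres}
In a model $G$ of Presburger arithmetic, every $\Phi(x;y)$ has a distal cell decomposition of exponent $|x|$.
\end{thm}

\begin{proof}
By Presburger's quantifier elimination, we may assume that $\Phi$ consists of inequalities $f(x)<g(y)+c$ and congruences $f(x)\equiv g(y)+c\pmod m$. Here $f,g$ are integer linear forms, $c\in\Z$, and $m$ is fixed. Let $\cT(B)$ consist of the $m^{|x|}$ cosets of $mG^{|x|}$, which are $\emptyset$-definable. No congruence crosses a coset, and the instances of each inequality form a chain. So Lemma \ref{chains} applies.

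Each resulting cell is determined by a coset and an atom of the inequalities. The inequalities have at least as many atoms in the divisible hull of $G$ as in $G$. That hull, with a constant for $1$, is $o$-minimal, so Theorem \ref{wom} bounds the number of atoms by $O(n^{|x|})$.
\end{proof}

\section{$\Q_p$, the Linear Reduct}

Write $K=\Q_p$, with valuation $v$ and $v(0)=\infty$. For $m,N\ge1$, let $Q_{m,N}=p^{m\Z}(1+p^N\Z_p)$, a subgroup of finite index in $K^\times$. The language $\Laff$ has $0$, $+$, $-$, multiplication by each scalar in $K$, the relation $v(x)\le v(y)$, and predicates for the groups $Q_{m,N}$.

\begin{thm}\label{aff}
In the $\Laff$-structure $K$, every $\Phi(x;y)$ has a distal cell decomposition of exponent $|x|$.
\end{thm}

A \emph{comparison} is a condition $v(L)\ge v(L')$, where $L,L'$ are affine functions on a power of $K$. We use Leenknegt's quantifier elimination.

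\begin{fact}[\cite{lee1,lee2}; see {\cite[Theorem 4.2.1]{bobkov}}]\label{qe}
Every $\Laff$-definable set is a Boolean combination of comparisons and conditions $L\in\lambda Q$, where $L$ is affine, $\lambda\in K$, and $Q$ is a single group $Q_{m,N}$.
\end{fact}

Given $Q$, let $\Lambda$ consist of $0$ and a finite set of integers representing the cosets of $Q$. The sets $\lambda Q$ with $\lambda\in\Lambda$ partition $K$.

\begin{lem}\label{homog}
For a formula $\phi$ without parameters, the functions in Fact \ref{qe} can be taken to be linear forms.
\end{lem}

\begin{proof}
Write the functions as $\ell_i+e_i$, with $\ell_i$ linear and $e_i\in K$. For sufficiently divisible $h$, we have $p^h\in Q$, and multiplication by $p^h$ preserves the finitely many symbols in $\phi$. So the same Boolean combination, with $\ell_i+p^he_i$ in place of $\ell_i+e_i$, also defines $\phi$.

Suppose that $w$ and $w'$ agree on all conditions $v(\ell_i)\ge v(\ell_j)$ and $\ell_i\in\lambda Q$, for $\lambda\in\Lambda$. Take $h$ large, and evaluate at either point. If $\ell_i\ne0$, then $\ell_i+p^he_i$ has the same valuation and coset as $\ell_i$. If $\ell_i=0$, it equals $p^he_i$, whose valuation exceeds all those of the first kind. Thus $w$ and $w'$ agree on $\phi$.
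\end{proof}

\subsection{The Line}\label{padicline}
This subsection is used for both $p$-adic structures. Fix $Q=Q_{m,N}$, and put $W=1+p^N\Z_p=Q\cap\Z_p^\times$. Let $C$ be a finite nonempty set of $\emptyset$-definable functions $K^{|y|}\to K$. The elements of $T=\{c(b):c\in C,\ b\in B\}$ are called \emph{centres}. Write $D(t,\gamma)=\{z:v(z-t)\ge\gamma\}$ for the ball of radius $\gamma$ about $t$, and set
\[
\cB_t=\{D(t,v(s-t)+j):s\in T\setminus\{t\},\ |j|\le N\},\qquad \cB=\bigcup_{t\in T}\cB_t.
\]
Each $\cB_t$ is a chain. A \emph{piece} is an atom of the family consisting of $\cB$ and the sets $s+\lambda Q$, for $s\in T$ and $\lambda\in\Lambda$.

A centre $t$ is \emph{nearest} to $z$ if $v(z-t)\ge v(z-s)$ for all $s\in T$. In that case the ultrametric inequality gives
\begin{equation}\label{min}
v(z-s)=\min\bigl(v(z-t),v(s-t)\bigr)\qquad(s\in T).
\end{equation}
For distinct centres $s,t$, we have $v(z-s)>v(z-t)$ exactly when $z\in D(s,v(s-t)+1)$. So all points in an atom of $\cB$ have the same nearest centres.

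\begin{lem}\label{balls}
We have $|\cB|=O(n)$. Every ball of $\cB$ that contains a centre $t$ belongs to $\cB_t$.
\end{lem}

\begin{proof}
The balls $D(t,v(s-t))$ with $s\ne t$ are determined by their traces on $T$. These traces have at least two elements, and any two are nested or disjoint, so there are fewer than $|T|$ of them. Every member of $\cB$ is nested with one of these balls and differs from it in radius by at most $N$. Hence $|\cB|\le(2N+1)p^N|T|$.

Let $D$ be a ball of radius $\gamma$ containing a centre $t$. Then $D\in\cB_t$ if and only if the centres in $D(t,\gamma-N)$ do not all lie in one ball of radius $\gamma+N+1$. This condition is the same for every $t\in D\cap T$.
\end{proof}

\begin{lem}\label{piece}
Let $t$ be nearest to $a$, let $a-t\in\lambda Q$, and let $A$ be the atom of $\cB_t$ containing $a$. Then the piece containing $a$ is $A\cap(t+\lambda Q)$.
\end{lem}

\begin{proof}
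The piece is contained in this set. Conversely, let $z\in A\cap(t+\lambda Q)$. We may assume $\lambda\ne0$, since otherwise $z=a$. We claim that for every centre $s$,
\[
(z-s)Q=(a-s)Q\quad\text{and}\quad v(z-s)\le v(z-t).
\]
This is clear for $s=t$. Otherwise put $\rho=v(s-t)$. Since $z$ and $a$ lie in the same balls $D(t,\rho+j)$ for $|j|\le N$, one of the following holds.
\begin{enumerate}
\item Both $v(z-t)$ and $v(a-t)$ are at least $\rho+N$. Then $z-s$ and $a-s$ both lie in $(t-s)W$.
\item Both are at most $\rho-N$. Then $z-s\in(z-t)W$ and $a-s\in(a-t)W$.
\item They are equal. Then $(z-t)/(a-t)\in W$, so $v(z-a)\ge v(a-t)+N\ge v(a-s)+N$. Hence $z-s\in(a-s)W$.
\end{enumerate}
Each case gives the claim. In particular, $t$ is nearest to $z$ as well. A ball of $\cB$ containing $z$ or $a$ contains some centre, and therefore contains $t$. By Lemma \ref{balls} it belongs to $\cB_t$, so it contains both $z$ and $a$.
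\end{proof}

\begin{lem}\label{pline}
The pieces form a distal cell decomposition, for the formulas $z-c(y)\in\lambda Q$ with $c\in C$ and $\lambda\in\Lambda$, with $3$ parameters and exponent $1$. Each atom of $\cB$ contains at most $|\Lambda|$ pieces.
\end{lem}

\begin{proof}
The candidates are the sets
\begin{equation}\label{shape}
(D\setminus D')\cap(t+\lambda Q),\qquad t\in T,\quad D\in\cB_t\cup\{K\},\quad D'\in\cB_t\cup\{\emptyset\}.
\end{equation}
They use one element of $B$ for each of $t,D,D'$. Select a candidate if it is nonempty, $t$ is nearest to each of its points, and no member of $\cB_t$ crosses $D\setminus D'$. These conditions are local, since they test one centre $s$ at a time. By Lemma \ref{piece}, they select exactly the pieces.

If $E$ is an atom of $\cB$ with nearest centre $t$, the same lemma shows that the pieces in $E$ are the nonempty sets $E\cap(t+\lambda Q)$. An atom of $\cB$ is determined by the smallest member of $\cB\cup\{K\}$ containing it, so there are $O(n)$ atoms.
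\end{proof}

\subsection{Defining the Cells}
By Lemma \ref{homog}, we may assume that $\Phi$ consists of the formulas
\[
v(f_i(x)-c_i(y))\ge v(f_j(x)-c_j(y)),\qquad f_i(x)-c_i(y)\in\lambda Q,
\]
where $i,j$ range over a finite set $I$, $\lambda\in\Lambda$, and the $f_i$ and $c_i$ are linear forms. Take $C=\{c_i:i\in I\}$. A \emph{box} is a nonempty set $\bigcap_{i\in I}f_i^{-1}(\Delta_i)$ in which each $\Delta_i$ is a piece. By Lemma \ref{pline}, the boxes form a distal cell decomposition for the coset formulas in $\Phi$.

Fix a box. Choose a nearest centre $t_i$ for $\Delta_i$, and put $\gamma_i(x)=v(f_i(x)-t_i)$. For a centre $s\ne t_i$, the ball $D(t_i,v(s-t_i))$ does not cross $\Delta_i$. By \eqref{min}, each function $v(f_i(x)-s)$ with $s\in T$ is therefore either constant on the box or equal to $\gamma_i$ throughout it. So the trace on the box of an instance of the $(i,j)$ comparison is empty, or is the whole box, or is defined by one of
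\[
\gamma_i\ge\gamma_j,\qquad \gamma_i\ge\rho,\qquad \rho\ge\gamma_j,
\]
for a constant $\rho$. These traces fall into three chains. By Lemma \ref{chains}, the nonempty intersections of boxes with atoms of $\Phi(B)$ form a distal cell decomposition for $\Phi$.

\subsection{Counting the Cells}

\begin{lem}\label{comparisons}
For fixed $d$, any $n\ge1$ comparisons on $K^d$ have $O(n^d)$ atoms.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Consider $v(L)\ge v(L')$, and let $\alpha,\alpha'$ be the coefficients of $z$ in $L,L'$. Suppose that they are not both zero. Below, $e$ denotes an affine function of $x'$.
\begin{itemize}
\item If $v(\alpha)<v(\alpha')$, write $L'=\mu L+e$ with $v(\mu)>0$. The comparison is equivalent to $v(L)\ge v(e)$.
\item Otherwise write $L=\mu L'+e$ with $v(\mu)\ge0$. The comparison is equivalent to $v(e)\ge v(L')$. This holds exactly when $v(e)\ge v(0)$ holds or $v(L')\ge v(pe)$ fails.
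\end{itemize}
We may thus replace the given comparisons by at most $2n$ others, each either free of $z$ or of the form $v(z-c(x'))\ge v(e(x'))$ with $c,e$ affine. Their fibres are balls, points, $K$ or $\emptyset$, so Lemma \ref{nested} applies.

For two comparisons of the second form, given by $(c,e)$ and $(c',e')$, the first fibre is contained in the second exactly when $v(e)\ge v(e')$ and $v(c-c')\ge v(e')$. If either comparison is free of $z$, the inclusion depends only on the truth values of the comparisons free of $z$. In every case, $Y_{u,w}$ is a Boolean combination of at most two comparisons on $K^{d-1}$. So $N_u=O(n^{d-1})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aff}]
Take the comparisons in $\Phi(B)$, together with the conditions $f_i(x)\in D$ for $i\in I$ and $D\in\cB$. The latter are also comparisons, with a constant on the right. By Lemma \ref{balls} there are $O(n)$ comparisons in all, so by Lemma \ref{comparisons} they have $O(n^{|x|})$ atoms. By Lemma \ref{pline}, each atom meets at most $|\Lambda|^{|I|}$ boxes. Its intersection with a box lies in a single cell, so there are $O(n^{|x|})$ cells.
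\end{proof}

\begin{rmk}\label{gap}
The refinement of boxes by comparisons is needed. In the arXiv version of \cite[\S6]{anderson}, a cell records only the subinterval and subinterval type of each $f_i(x)$ and the relative order of the $\gamma_i$. A lemma quoted there from \cite{bobkov} asserts that these data determine the $\Phi$-type. As quoted, this fails for $v(x_1-y_1)<v(x_2-y_2)$. Take $B=\{(0,1),(0,1+p^{2h})\}$, with $h$ a large multiple of $m$. The points $(p^h,1)$ and $(p^{3h},1)$ have the same data, but only the first satisfies the instance at $(0,1+p^{2h})$.
\end{rmk}

\section{$\Q_p$, the Valued Field}

We now give $K$ its field structure, and write $P_e^\times$ for the group of nonzero $e$th powers.

\begin{thm}\label{field}
Every $\Phi(x;y)$ has $O(n^{2|x|-1})$ types over $B$, and has a distal cell decomposition of exponent $3|x|-2$.
\end{thm}

We need the following consequence of Denef's cell decomposition.

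\begin{fact}[\cite{denef}; see {\cite[\S7.2]{adhms}}]\label{denef}
Given $\Phi(z;y)$ with $|z|=1$, there are $e\ge1$ and finitely many pairs $(c,f)$ of $\emptyset$-definable functions with the following property. Each $\phi(K;b)$, for $\phi\in\Phi$, is a Boolean combination of sets $\{z:v(z-c(b))\ge v(f(b))\}$ and $c(b)+\lambda P_e^\times$, with $\lambda\in K$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{field}]
First let $|x|=1$. By Hensel's lemma, $Q=Q_{e,2v(e)+1}$ is contained in $P_e^\times$. Since $Q$ has finite index, it is a finite union of cosets of some $P_{e'}^\times$ with integer representatives, and so is $\emptyset$-definable. Let $C$ consist of the functions $c$ and $c+f$ from Fact \ref{denef}. Each set $\{z:v(z-c(b))\ge v(f(b))\}$ either belongs to $\cB$ or is the point $c(b)+0\cdot Q$. Hence $\Phi(B)$ crosses no piece, and Lemma \ref{pline} gives a decomposition with $3$ parameters and exponent $1$. Theorem \ref{induction} then gives exponent $3(|x|-1)+1$ in general.

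We count types by induction on $|x|$. The case $|x|=1$ follows from the decomposition. For $|x|>1$ and a point $(a_1,a')$, apply the one-variable construction over $\{a'\}\times B$. By \eqref{shape}, the piece containing $a_1$ is $Y\setminus D'$, where $Y=D\cap(t+\lambda Q)$. Both $Y$ and $t$ are defined from $a'$ and two elements $b_0,b_1\in B$, in one of finitely many ways. The piece contains every $z'\in Y$ with $v(z'-t)\le v(a_1-t)$. Therefore, for $\phi\in\Phi$ and $b\in B$,
\[
\phi(a_1,a';b)\iff\exists z\in Y\ \forall z'\in Y\ \bigl(v(z'-t)\le v(z-t)\to\phi(z',a';b)\bigr).
\]
For the forward direction, take $z=a_1$. For the converse, let $z'$ be whichever of $z$ and $a_1$ has the smaller value of $v(\,\cdot-t)$. It lies in the piece and satisfies $\phi$.

There are $O(n^2)$ choices for the definitions of $Y$ and $t$. For each choice, the right-hand side depends only on the type of $a'$ over $B\times\{(b_0,b_1)\}$ for a fixed finite set of formulas. So each additional variable raises the exponent by at most $2$.
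\end{proof}

\begin{rmk}
Section \ref{padicline} holds in any field elementarily equivalent to $\Q_p$, and the proof above uses nothing else except Fact \ref{denef}. That fact holds in $P$-minimal expansions of such fields that have definable Skolem functions \cite{mourgues}. Theorem \ref{field} therefore holds in these structures as well, as in \cite[\S7]{anderson}.
\end{rmk}

\end{document}
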